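\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\sma}{\wedge}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\uR}{\underline{R}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\BMod}{\mathrm{BMod}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\title{The Noncommutative Cartier Formulae as Naturality Squares}
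\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rezchikov's noncommutative Cartier formulae, which relate the cap product on topological Hochschild homology to the cyclotomic structure map, over the sphere and over an arbitrary $\EE_\infty$-ring $R$. The norm diagonal and the cyclotomic structure map are two values of one symmetric monoidal transformation, defined on pairs of a ring spectrum and a bimodule. The absolute formula is its naturality with respect to the evaluation map. The relative formulae, including their $THH(R)$-linearity, follow by base change.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of the noncommutative Cartier formulae of Rezchikov \cite{Rez}. These are analogs, for ring spectra, of Cartier's formula comparing the interior product with the Cartier isomorphism. We show that each of them is a naturality square.

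We begin with the statements, which are the first three theorems of \cite[\S1]{Rez}. Fix a prime $p$. Let $N=N_e^{C_p}$ be the Hill--Hopkins--Ravenel norm, $\Phi=\Phi^{C_p}$ the geometric fixed point functor, and $\Delta\colon X\to\Phi NX$ the diagonal. For an $\EE_1$-ring $A$, put $A^e=A\sma A^{\op}$, $THH(A)=A\sma_{A^e}A$ and $THC(A)=F_{A^e}(A,A)$. The spectrum $THH(A)$ is a genuine $C_p$-spectrum with a cyclotomic structure map $\phi\colon THH(A)\to\Phi THH(A)$. There are a cap product and an equivariant $p$-fold cap product
\[
\cap\colon THC(A)\sma THH(A)\to THH(A),\qquad
\cap^p\colon N\,THC(A)\sma THH(A)\to THH(A).
\]
The first applies a bimodule endomorphism to the first factor of $A\sma_{A^e}A$. The second regards $THH(A)$ as a smash product over $A$ of $p$ copies of $A$ arranged in a circle, and applies one endomorphism to each copy (Definition \ref{def:cap}). We suppress the equivalences $\Phi X\sma\Phi Y\simeq\Phi(X\sma Y)$ from the notation.

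\begin{theorem}\label{thm:absolute}
For every $\EE_1$-ring $A$, the following square commutes in the $\infty$-category of spectra:
\[
\begin{tikzcd}[column sep=large]
THC(A)\sma THH(A)\ar[r,"\cap"]\ar[d,"\Delta\sma\phi"'] & THH(A)\ar[d,"\phi"]\\
\Phi\bigl(N\,THC(A)\sma THH(A)\bigr)\ar[r,"\Phi(\cap^p)"] & \Phi THH(A).
\end{tikzcd}
\]
\end{theorem}

Now let $R$ be an $\EE_\infty$-ring and $A$ an $\EE_1$-algebra over $R$. To make the relative constructions equivariant, fix a commutative algebra $\uR$ in genuine $C_p$-spectra and a map of such algebras $c\colon THH(R)\to\uR$ whose underlying map is the collapse $THH(R)\to R$. One can always take $R$ with the trivial action, as \cite{Rez} does; this is the ring $\epsilon R$ of \cite[\S3]{BMY}. Our argument applies to every choice. Set
\[
THH(A/R)=THH(A)\sma_{THH(R)}\uR,\qquad THC(A/R)=F_{A\sma_RA^{\op}}(A,A),\qquad {}_RNX=NX\sma_{NR}\uR.
\]
We write $\cap_R$ and $\cap^p_R$ for the relative cap products. A cyclotomic base \cite{BMY} provides in addition a relative geometric fixed point functor ${}_R\Phi$, a relative diagonal and a relative cyclotomic structure map. All of these are recalled in Section \ref{sec:relative}.

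\begin{theorem}\label{thm:base}
If $\uR$ is a cyclotomic base, the following square commutes in the $\infty$-category of $R$-modules:
\[
\begin{tikzcd}[column sep=large]
THC(A/R)\sma_R THH(A/R)\ar[r,"\cap_R"]\ar[d,"\Delta\sma_R\phi"'] & THH(A/R)\ar[d,"\phi"]\\
{}_R\Phi\bigl({}_RN\,THC(A/R)\sma_{\uR}THH(A/R)\bigr)\ar[r,"{}_R\Phi(\cap^p_R)"] & {}_R\Phi THH(A/R).
\end{tikzcd}
\]
\end{theorem}

The last formula needs no hypothesis on the base.

\begin{theorem}\label{thm:relative}
The following diagram commutes in the $\infty$-category of spectra, and its outer square commutes in $THH(R)$-modules:
\[
\begin{tikzcd}[column sep=1.8em,cells={font=\small}]
THC(A/R)\sma THH(A)\ar[r]\ar[d,"\Delta\sma\phi"'] & THC(A)\sma THH(A)\ar[r,"\cap"]\ar[d,"\Delta\sma\phi"'] & THH(A)\ar[d,"\phi"]\\
\Phi\bigl(N\,THC(A/R)\sma THH(A)\bigr)\ar[r]\ar[d] & \Phi\bigl(N\,THC(A)\sma THH(A)\bigr)\ar[r,"\Phi(\cap^p)"] & \Phi THH(A)\ar[d]\\
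\Phi\bigl({}_RN\,THC(A/R)\sma_{\uR}THH(A/R)\bigr)\ar[rr,"\Phi(\cap^p_R)"] && \Phi THH(A/R).
\end{tikzcd}
\]
The ring $THH(R)$ acts on the bottom row through $\Phi(c)\circ\phi\colon THH(R)\to\Phi\uR$.
\end{theorem}

Here is the argument. The cyclotomic structure map extends to a symmetric monoidal transformation on pairs $(A,M)$, where $M$ is an $A$-bimodule. Its value on a pair $(\Sph,X)$ is the diagonal of $X$. Hence $\Delta\sma\phi$ is its value on $(\Sph,THC(A))\otimes(A,A)$. Evaluation of endomorphisms is a map of pairs
\[
(\Sph,THC(A))\otimes(A,A)\longrightarrow(A,A),
\]
and the naturality square for this map is Theorem \ref{thm:absolute}.

The proof in \cite{Rez} presents $THC(A)$ as a totalization. It then needs a theory of pairings between cosimplicial and simplicial spectra, interchange maps between totalization, $N$ and $\Phi$, and the model structures of \cite{BM}. For Theorem \ref{thm:relative} it also needs a family of homotopies correcting the $THH(R)$-module structure. None of these enters our proofs, which use $THC(A)$ only through its evaluation map.

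We now turn to earlier work. The cyclotomic structure with coefficients is known. It goes back to Lindenstrauss--McCarthy \cite{LM}, and appears in terms of norms in \cite{CLMPZ} and in terms of Tate constructions in \cite[Theorem D]{KMN}. We construct it in Section \ref{sec:coefficients}, with the monoidal structure we need, from the twisted bimodule of \cite[\S4]{ABGHLM}. The passage to a base ring by extension of scalars follows \cite{ABGHLM,BMY} and \cite[\S11]{Law}. The description of $\cap^p$ by bimodule endomorphisms occurs in Chen's work on $A_\infty$-categories \cite{Chen24}, and in \cite[Appendix F]{Rez}, where it serves to compare conventions. Our contribution is the observation that monoidality in the pair $(A,M)$ yields all three formulae.

\begin{remark}
We do not revisit the applications to $p$-curvature and quantum Steenrod operations given in \cite{Rez}. For approaches to $p$-curvature that avoid cyclotomic structures, see Chen \cite{Chen26} and Seidel \cite{Sei}.
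\end{remark}

\smallskip
\paragraph{\bf Summary of paper.} Section \ref{sec:background} lists the standard facts we use, and Section \ref{sec:coefficients} constructs the transformation. Section \ref{sec:absolute} proves Theorem \ref{thm:absolute}, and Section \ref{sec:relative} proves Theorems \ref{thm:base} and \ref{thm:relative}. Appendix \ref{app:prism} checks that our cap products agree with the explicit simplicial formulae of \cite{Rez}. No result of \cite{Rez} is assumed.

\section{Background and conventions}\label{sec:background}

Outside the appendix we work in $\infty$-categories. We write $\Sp$ for spectra and $\Sp_{C_p}$ for genuine $C_p$-spectra. ``Realization'' means the colimit of a simplicial object.

\subsection{Norms and geometric fixed points}
We use the following facts.
\begin{enumerate}
\item[(a)] The functors $N\colon\Sp\to\Sp_{C_p}$ and $\Phi\colon\Sp_{C_p}\to\Sp$ are symmetric monoidal, and $\Phi$ preserves colimits.
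\item[(b)] The diagonal $\Delta\colon\id\to\Phi N$ is a symmetric monoidal equivalence.
\item[(c)] Cyclic permutation of the $p$ smash factors is a symmetric monoidal automorphism $\gamma$ of $N$, and $\Phi\gamma$ is the identity.
\end{enumerate}
These structures and identities exist on cofibrant orthogonal spectra, and so pass to the symmetric monoidal localizations. See \cite[V.4]{MM}, \cite[Appendix B]{HHR}, \cite[\S2]{ABGHLM} and \cite{Mal}; the last assertion of (c) is in \cite[\S2.1]{ABGHLM}.

It follows that $N$ preserves realizations. Indeed, this can be tested on underlying spectra and on geometric fixed points, where $N$ becomes $X\mapsto X^{\sma p}$ and the identity.

\subsection{Algebras with a bimodule}\label{sec:pairs}
Let $\CC$ be a presentably symmetric monoidal $\infty$-category. Let $\BMod(\CC)$ be the $\infty$-category of triples $(A_l,M,A_r)$ of two algebras and an $(A_l,A_r)$-bimodule, with the componentwise tensor product \cite[\S4.3 and 3.2.4.4]{HA}. Define $\Pair(\CC)$ to be the equalizer, in symmetric monoidal $\infty$-categories, of the two projections $\BMod(\CC)\rightrightarrows\Alg(\CC)$.

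An object of $\Pair(\CC)$ is thus a triple together with an equivalence $\alpha\colon A_r\to A_l$. We write it as $(A,M)$, where $A=A_r$ acts on the left through $\alpha$. The tensor product is
\[
(A,M)\otimes(A',M')=(A\otimes A',M\otimes M').
\]
Realizations are computed on the underlying objects $A$ and $M$ \cite[3.2.3.1]{HA}. Hence so are relative tensor products over a commutative algebra in $\Pair(\CC)$. A symmetric monoidal functor $F\colon\CC\to\DD$ induces a symmetric monoidal functor on pairs, which we also call $F$.

Hochschild homology with coefficients is the realization of the cyclic bar construction (see, for example, \cite[\S6]{KMN}):
\[
T\colon\Pair(\CC)\to\CC,\qquad T(A,M)=\bigl|[q]\mapsto M\otimes A^{\otimes q}\bigr|\simeq M\otimes_{A\otimes A^{\op}}A.
\]
This simplicial object is formed from tensor products, symmetries and the structure maps of the pair. Since the simplex category has sifted opposite, $T$ is symmetric monoidal and preserves realizations, just as in the case $M=A$ \cite[\S IV.2]{NS}. For the same reason, a symmetric monoidal functor $F$ which preserves realizations gives a symmetric monoidal equivalence $TF\simeq FT$.

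\subsection{The cyclotomic structure}\label{sec:cyclotomic}
We use the definition in \cite[\S4]{ABGHLM}, as does \cite{Rez}. Let $A$ be a cofibrant orthogonal ring spectrum. Edgewise subdivision identifies the genuine $C_p$-spectrum $THH(A)$ with the cyclic bar construction of $NA$ with coefficients in ${}^\gamma NA$. The latter is $NA$ with its usual right action and with the left action precomposed with $\gamma$. The $q$-simplices are $N(A^{\sma(q+1)})$, and $\phi$ is the realization of the diagonals
\[
\Delta\colon A^{\sma(q+1)}\to\Phi N(A^{\sma(q+1)}).
\]
These simplicial spectra are proper and have cofibrant terms, so their realizations are the $\infty$-categorical ones.

\section{The cyclotomic structure with coefficients}\label{sec:coefficients}

The definition just recalled makes sense with any bimodule in the first slot.

\begin{proposition}\label{prop:phi}
There are a symmetric monoidal functor $U\colon\Pair(\Sp)\to\Sp_{C_p}$ preserving realizations and a symmetric monoidal equivalence $\phi\colon T\to\Phi U$ with the following properties.
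\begin{enumerate}
\item[(i)] For a spectrum $X$, we have $T(\Sph,X)=X$ and $U(\Sph,X)=NX$, and $\phi$ is the diagonal $\Delta$.
\item[(ii)] For an $\EE_1$-ring $A$, the object $U(A,A)$ is the genuine $C_p$-spectrum $THH(A)$, and $\phi$ is its cyclotomic structure map.
\end{enumerate}
These identifications are natural and symmetric monoidal in $X$ and in $A$.
\end{proposition}

\begin{proof}
Define $N^\gamma\colon\Pair(\Sp)\to\Pair(\Sp_{C_p})$ by applying $N$ to the triple $(A_l,M,A_r)$ and replacing $\alpha$ by $\gamma\circ N\alpha$. Since $N$ and $\gamma$ are symmetric monoidal, the universal property of the equalizer makes $N^\gamma$ a symmetric monoidal functor. Concretely,
\[
N^\gamma(A,M)=(NA,{}^\gamma NM),
\]
where the left action on $NM$ is precomposed with $\gamma$. Put $U=TN^\gamma$. Both factors preserve realizations.

By (c), applying $\Phi$ removes the twist: $\Phi N^\gamma=\Phi N$ as symmetric monoidal functors on pairs. Using (b), and then (a), define $\phi$ as the composite of symmetric monoidal equivalences
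\[
T\xrightarrow{\;T\Delta\;}T\Phi N=T\Phi N^\gamma\simeq\Phi TN^\gamma=\Phi U.
\]

Unwinding, $U(A,M)$ is the realization of $[q]\mapsto N(M\sma A^{\sma q})$ with the last face twisted by $\gamma$, and $\phi$ is the realization of the diagonals of the spectra $M\sma A^{\sma q}$. If $A=\Sph$, then $NA$ is the initial algebra. So the twist is trivial and both simplicial objects are constant, which gives (i). If $M=A$, we recover the definition in Section \ref{sec:cyclotomic}, which gives (ii).
\end{proof}

In each simplicial degree, $U(A,M)$ consists of $p$ copies of $M$ placed around a circle, with a string of copies of $A$ between each one and the next. Thus $U(A,M)$ is the cyclic smash product over $A$ of $p$ copies of $M$, and $C_p$ acts by rotation.

\section{The cap product and the absolute formula}\label{sec:absolute}

Write $E=THC(A)$. Evaluation $E\sma A\to A$ is a map of $A$-bimodules, and so gives a map of pairs
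\[
\ev\colon(\Sph,E)\otimes(A,A)=(A,E\sma A)\longrightarrow(A,A).
\]
By Proposition \ref{prop:phi}, the functor $T$ sends its source to $E\sma THH(A)$, and $U$ sends its source to $NE\sma THH(A)$.

\begin{definition}\label{def:cap}
The cap product is $\cap=T(\ev)$, and the $p$-fold cap product is $\cap^p=U(\ev)$.
\end{definition}

So $\cap$ applies an endomorphism to the coefficient bimodule, and $\cap^p$ applies the $j$-th of $p$ endomorphisms to the $j$-th copy of that bimodule. These are the maps of \cite{Rez}, by Proposition \ref{prop:prism}.

\begin{proof}[Proof of Theorem \ref{thm:absolute}]
Since $\phi$ is monoidal, its value on $(\Sph,E)\otimes(A,A)$ is the smash product of its values on the two factors. By Proposition \ref{prop:phi} this is $\Delta\sma\phi$. The square in the theorem is therefore the naturality square of $\phi\colon T\to\Phi U$ for the map $\ev$.
\end{proof}

\section{The relative formulae}\label{sec:relative}

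\subsection{Pairs over $R$}
The pair $(R,R)$ is a commutative algebra in $\Pair(\Sp)$, and it receives a map from the commutative algebra $(\Sph,R)$. Applying $T$ and $U$ to this map gives the usual maps $R\to THH(R)$ and $NR\to THH(R)$.

The lax symmetric monoidal forgetful functor $\Mod_R\to\Sp$ sends each object of $\Pair(\Mod_R)$ to an $(R,R)$-module in $\Pair(\Sp)$. It takes tensor products to tensor products over $(R,R)$, as one sees on underlying spectra. Now $T$ and $U$ are symmetric monoidal and preserve realizations, so they preserve modules and relative tensor products. They therefore give symmetric monoidal functors from $\Pair(\Mod_R)$ to $THH(R)$-modules, in $\Sp$ and in $\Sp_{C_p}$ respectively. The transformation $\phi$ is symmetric monoidal and $THH(R)$-linear, where $THH(R)$ acts on $\Phi U$ through $\phi\colon THH(R)\to\Phi THH(R)$.

\begin{lemma}\label{lem:relative}
For an $R$-module $X$ and an $R$-algebra $A$, there are equivalences of $THH(R)$-modules
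\[
T(A,X\sma_RA)\simeq X\sma_RTHH(A),\qquad U(A,X\sma_RA)\simeq NX\sma_{NR}THH(A).
\]
Under them, $\phi$ is the relative smash product of $\Delta\colon X\to\Phi NX$ and $\phi\colon THH(A)\to\Phi THH(A)$ over $\Delta\colon R\to\Phi NR$.
\end{lemma}

\begin{proof}
The map $(\Sph,X)\to(R,X)$ is linear over $(\Sph,R)\to(R,R)$. It induces a map of $(R,R)$-modules
\[
(\Sph,X)\otimes_{(\Sph,R)}(A,A)\longrightarrow(R,X)\otimes_{(R,R)}(A,A)=(A,X\sma_RA),
\]
which is an equivalence on both underlying spectra. Apply Proposition \ref{prop:phi} to its source.
\end{proof}

Write $E_R=THC(A/R)$. Evaluation over $R$ is a map in $\Pair(\Mod_R)$,
\[
\ev_R\colon(R,E_R)\otimes_{(R,R)}(A,A)=(A,E_R\sma_RA)\longrightarrow(A,A).
\]
Define symmetric monoidal functors on $\Pair(\Mod_R)$ by
\[
T_R=T(-)\sma_{THH(R)}R,\qquad U_R=U(-)\sma_{THH(R)}\uR.
\]
Computing degreewise shows that $T_R$ is the cyclic bar construction over $R$. Both functors send $(A,A)$ to $THH(A/R)$. Lemma \ref{lem:relative} with $A=R$ gives $T_R(R,X)=X$ and $U_R(R,X)={}_RNX$. The relative cap products are
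\begin{align*}
\cap_R=T_R(\ev_R)&\colon E_R\sma_RTHH(A/R)\to THH(A/R),\\
\cap^p_R=U_R(\ev_R)&\colon{}_RNE_R\sma_{\uR}THH(A/R)\to THH(A/R).
\end{align*}

\subsection{Cyclotomic bases}
For a cyclotomic base $\uR$, the map $c$ is a map of commutative cyclotomic rings \cite{BMY}. We need only the following part of this structure, which a precyclotomic base also supplies: a map of $\EE_\infty$-rings $r\colon\Phi\uR\to R$, and a homotopy of $\EE_\infty$-maps from the composite
\begin{equation}\label{eq:base}
THH(R)\xrightarrow{\;\phi\;}\Phi THH(R)\xrightarrow{\;\Phi c\;}\Phi\uR\xrightarrow{\;r\;}R
\end{equation}
to the collapse map. The relative geometric fixed points of an $\uR$-module $Y$ are ${}_R\Phi Y=\Phi Y\sma_{\Phi\uR}R$. The relative diagonal $X\to{}_R\Phi\,{}_RNX$ and the relative cyclotomic structure map of $THH(A/R)$ are defined from $\Delta$ and $\phi$ by extending scalars to $R$, using this homotopy.

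\begin{proof}[Proof of Theorem \ref{thm:base}]
Extend scalars in $\phi\colon T\to\Phi U$ along \eqref{eq:base}. Since $\Phi$ preserves relative smash products, we obtain a symmetric monoidal transformation of functors $\Pair(\Mod_R)\to\Mod_R$,
\[
T_R=T\sma_{THH(R)}R\longrightarrow\Phi U\sma_{\Phi THH(R)}R\simeq{}_R\Phi\,U_R.
\]
On $(A,A)$ it is the relative cyclotomic structure map. On $(R,X)$ it is the relative diagonal $X\to\Phi NX\sma_{\Phi NR}R$, by Lemma \ref{lem:relative} with $A=R$. Its value on $(R,E_R)\otimes_{(R,R)}(A,A)$ is therefore $\Delta\sma_R\phi$. Its naturality square for $\ev_R$ is the square in the theorem.
\end{proof}

\subsection{An arbitrary base}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
The restriction map $E_R\to E$ is adjoint to the map of bimodules $E_R\sma A\to E_R\sma_RA\to A$. Hence we have a commutative square of pairs
\[
\begin{tikzcd}
(\Sph,E_R)\otimes(A,A)\ar[r]\ar[d] & (\Sph,E)\otimes(A,A)\ar[d,"\ev"]\\
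(A,E_R\sma_RA)\ar[r,"\ev_R"] & (A,A).
\end{tikzcd}
\]
Call the composite $w$. The left and bottom arrows are maps of $(R,R)$-modules, so $w$ is one too.

The two upper squares in the theorem are the naturality squares of $\phi$ for the top and right arrows. Their composite is the naturality square for $w$. It is a square of $THH(R)$-modules, because $w$ is $(R,R)$-linear and $\phi$ is symmetric monoidal.

Next consider the diagram of $THH(R)$-modules in $\Sp_{C_p}$
\[
\begin{tikzcd}[column sep=large]
NE_R\sma THH(A)\ar[r] & NE_R\sma_{NR}THH(A)\ar[r,"U(\ev_R)"]\ar[d] & THH(A)\ar[d]\\
& {}_RNE_R\sma_{\uR}THH(A/R)\ar[r,"\cap^p_R"] & THH(A/R).
\end{tikzcd}
\]
Its top row is $U(w)$, by Lemma \ref{lem:relative}. Its square commutes because $\cap^p_R$ is the extension of scalars of $U(\ev_R)$ along $c$. Applying $\Phi$ gives the lower rectangle in the theorem as a diagram of $\Phi THH(R)$-modules. Restrict scalars along $\phi\colon THH(R)\to\Phi THH(R)$ and paste with the naturality square for $w$. This gives the outer square in $THH(R)$-modules, with the stated action on the bottom row.
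\end{proof}

\appendix
\section{Comparison with the prismatic formulae}\label{app:prism}

In \cite[\S3 and Appendix B]{Rez}, the cap products are written down using the prismatic subdivision of McClure--Smith \cite{MS}. We check here that those formulae represent our maps. The method, which is to degenerate the subdivision, is also used in \cite[Appendix F]{Rez}. The preceding proofs do not depend on this appendix.

Let $A$ be a cofibrant-fibrant orthogonal ring spectrum, and let $T$ and $U$ now denote the point-set realizations. We use coordinates $0\le t_1\le\dots\le t_q\le1$ on the $q$-simplex, and set $t_0=0$ and $t_{q+1}=1$. Element notation below abbreviates maps of smash products parametrized by simplices.

An element of $U(A,M)$ is written $[x;(t_i,a_i)_{i\le q}]$, with $x$ in $NM$ and labels $a_i$ in $NA$. Coincident labels multiply, and unit labels are dropped. A label at $0$ acts on $x$ on the right, and a label at $1$ acts on $x$ on the left through $\gamma$.

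Let $B=B(A,A,A)$ be the bar resolution, with augmentation $\varepsilon\colon B\to A$. The totalization of the cyclic cobar construction is $F_{A^e}(B,A)$. Let $E$ be a cofibrant approximation to it, with evaluation map $e\colon E\sma B\to A$. For a parameter $0<u<1$, the $p$-fold cap product of \cite{Rez} is given on the prism $t_m\le u\le t_{m+1}$ by
\begin{equation}\label{eq:prism}
f\sma[a_0;(t_i,a_i)_{i\le q}]\longmapsto
\Bigl[a_0\cdot f\bigl((\tfrac{t_i}{u},a_i)_{i\le m}\bigr);\ \bigl(\tfrac{t_i-u}{1-u},a_i\bigr)_{i>m}\Bigr].
\end{equation}
Here $f=f_1\sma\dots\sma f_p$ lies in $NE$. Each $f_j$ is evaluated at the point $(t_1/u,\dots,t_m/u)$ of the $m$-simplex, on the $j$-th smash factors of $a_1,\dots,a_m$. The ordinary cap product is the same formula with $N$ and $\gamma$ omitted, and the relative ones are the same formulae over $R$.

\begin{proposition}\label{prop:prism}
Formula \eqref{eq:prism} represents $U(\ev)$ as a map of genuine $C_p$-spectra. Its ordinary and relative variants represent $T(\ev)$, $T_R(\ev_R)$ and $U_R(\ev_R)$.
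\end{proposition}

\begin{proof}
The map $\ev$ is represented by the zigzag $E\sma A\xleftarrow{1\sma\varepsilon}E\sma B\xrightarrow{e}A$. So $U(\ev)$ is the composite of $U(e)$ with the inverse of the equivalence
\[
1\sma U(\varepsilon)\colon NE\sma U(A,B)\to NE\sma U(A,A).
\]
We write down this inverse. Realization commutes with smash products, so $NB\cong B(NA,NA,NA)$. Denote its elements by $a\langle(t_i,a_i)_i\rangle a'$. Define a $C_p$-map $s\colon U(A,A)\to U(A,B)$ on the prism $t_m\le u\le t_{m+1}$ by
\[
s[a_0;(t_i,a_i)_{i\le q}]=
\Bigl[a_0\bigl\langle(\tfrac{t_i}{u},a_i)_{i\le m}\bigr\rangle1;\ \bigl(\tfrac{t_i-u}{1-u},a_i\bigr)_{i>m}\Bigr].
\]
A label at $u$ multiplies the final $1$ whichever side it is counted on, so these formulae agree on adjacent prisms. A label at $0$ or $1$ acts on $a_0$ in the same way before and after applying $s$. The same holds for collisions and unit labels. Hence $s$ is well defined.

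The composite $U(\varepsilon)s$ moves each label from $t$ to $h(t)=\max\{0,(t-u)/(1-u)\}$. The maps $(1-\lambda)t+\lambda h(t)$, for $0\le\lambda\le1$, are weakly increasing and fix $0$ and $1$. Moving labels by them gives a $C_p$-homotopy from the identity to $U(\varepsilon)s$. Thus $s$ is inverse to the equivalence $U(\varepsilon)$, and $U(\ev)$ is represented by $U(e)(1\sma s)$. This composite is \eqref{eq:prism}.

Omitting $N$ and $\gamma$ gives the statement for $T(\ev)$. In the relative case the formulae are read, as in \cite{Rez}, with the trivial action on $R$ and in models for which the point-set constructions compute the derived ones. Extension of scalars along $THH(R)\to\uR$ is then computed degreewise. It turns $N(M\sma A^{\sma q})$ into the $p$-th smash power over $R$ of $M\sma_RA^{\sma_Rq}$. The same map $s$ and the same homotopy apply, with all smash products taken over $R$.
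\end{proof}

\end{document}
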